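\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\uPi}{\underline\Pi}
\newcommand{\uH}{\underline H}
\newcommand{\zar}{\mathrm{Zar}}
\newcommand{\nis}{\mathrm{Nis}}
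\newcommand{\cC}{\mathcal C}

\begin{document}

\title{The unstable Bloch-Ogus-Gabber theorem without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'eglise and Pawar showed that the $q$-th homotopy sheaf of a cohomotopy theory with supports over a field, satisfying the Gabber property, is Cohen-Macaulay up to degree $q$. We determine for which $q$ this truncation can be removed. For $q\geq 3$, the sheaf is Cohen-Macaulay on every smooth scheme, with no further hypothesis. For $q=2$, it is Cohen-Macaulay in dimension at most $3$, and over every field there is a theory for which this fails in each larger dimension. The exception disappears when the Gabber property extends to quasi-affine schemes. As an application, the higher homotopy sheaves of a $\PP^1$-local space are strictly $\PP^1$-invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

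The theorem of Bloch and Ogus \cite{BO} resolves the sheaves attached to a cohomology theory by local cohomology groups. Gabber's proof, in the axiomatic form of Colliot-Th\'el\`ene, Hoobler and Kahn \cite{CHK}, needs only excision and one identity relating the affine and projective lines. It therefore applies to many theories which are not $\A^1$-invariant. But it uses cohomology groups in all degrees.

An unstable theory has homotopy groups $\Pi_j$ only for $j\geq0$. The Gersten complex of $\Pi_q$ involves $\Pi_{q-p}$ in codimension $p$, so it stops at $p=q$. D\'eglise and Pawar \cite[Prop. 4.6, Cor. 4.7]{DP} extended Gabber's argument to this setting. For a cohomotopy theory with supports over a field which satisfies the \emph{Gabber property} (Definition \ref{df:gabber}), and for $q\geq2$, they show that the Cousin complex of the homotopy sheaf $\uPi_q$ is exact once it is cut off after degree $q$. They deduce that $\uPi_q$ is Cohen-Macaulay on smooth schemes of dimension at most $q$, and that its Zariski and Nisnevich cohomology agree in degrees less than $q$.

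\bigskip

We decide what happens beyond this range. Recall that an abelian sheaf $M$ is \emph{Cohen-Macaulay} on $X$ if $H^n_x(X,M)=0$ for all points $x$ and all $n\neq\codim x$ \cite[IV, \S2]{Hart}. Our main result is the following (Corollary \ref{cor:boxes} and Theorem \ref{thm:CM} in the main text).

\begin{theorem}\label{thm:A}
Let $k$ be any field, and let $\Pi_*$ be a Nisnevich-local cohomotopy theory with supports on $\Sm_k$ which has the Gabber property. Let $X$ be a smooth $k$-scheme.
\begin{enumerate}
\item For $q\geq2$, the Zariski and Nisnevich cohomology of $X$ with coefficients in $\uPi_q$ agree in all degrees and with all supports.
\item For $q\geq3$, the sheaf $\uPi_q$ is Cohen-Macaulay on $X_\zar$ and on $X_\nis$. Thus, for every local ring of $X$, with spectrum $W$ of dimension $d$, the whole Cousin complex
$$
0\to\Pi_q(W)\to\bigoplus_{x\in W^{(0)}}H^0_x(W,\uPi_q)\to\cdots\to\bigoplus_{x\in W^{(d)}}H^d_x(W,\uPi_q)\to0
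$$
is exact.
\item One has $H^n_x(X,\uPi_2)=0$ for $n<\min(3,\codim x)$. The conclusions of (2) hold for $q=2$ if $\dim X\leq3$, or if $\Pi_*$ has the quasi-affine Gabber property.
\end{enumerate}
\end{theorem}

Both the bound $q\geq3$ and the bound $\dim X\leq3$ are optimal (Theorem \ref{thm:counter} in the main text).

\begin{theorem}\label{thm:B}
Over every field $k$, there is a theory $\Pi_*$ as in Theorem \ref{thm:A} such that $H^3_x(X,\uPi_2)\neq0$ for every closed point $x$ of codimension at least $4$ in a smooth $k$-scheme $X$.
\end{theorem}

The quasi-affine Gabber property holds whenever the Gabber identity comes from a natural homotopy (Example \ref{ex:deflatable}). For such theories no truncation is needed for any $q\geq2$.

For $\A^1$-local spaces over a perfect field, the Cohen-Macaulay property is a consequence of Morel's theorems \cite[Th. 5.46, Th. 6.1]{Morel}; see also \cite{Bach, AyoubNotes}. Morel's proof relies on homotopy purity and on transfers for contracted sheaves, which the Gabber property does not provide. Without $\A^1$-invariance, the closest results we know besides \cite{DP} are those of Bouis and Kundu \cite{BK}, who prove Gersten injectivity statements for sheaves of spaces over a base, and those of Maity \cite{Maity}. Building on work of Ayoub \cite{AyoubP1}, Maity shows that the homotopy sheaves of $\PP^1$-local \emph{spectra} are strictly $\PP^1$-invariant. For $\PP^1$-local \emph{spaces} over a perfect field he obtains $\PP^1$-invariance of the sheaves $\pi_q$, $q\geq1$, and leaves the invariance of their cohomology open \cite[\S4.3]{Maity}. We settle this for $q\geq2$ (Corollary \ref{cor:P1} in the main text).

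\begin{corollary}
Over any field, the homotopy sheaves $\pi_q$, $q\geq2$, of a pointed $\PP^1$-invariant Nisnevich sheaf of spaces are Cohen-Macaulay and strictly $\PP^1$-invariant. Every strongly $\PP^1$-invariant abelian sheaf is strictly $\PP^1$-invariant.
\end{corollary}

The proof of Theorem \ref{thm:A} has two steps. We first show that $\uPi_q$ has no higher cohomology on products of open subsets of the affine line. The argument chooses a projection adapted to a given class, in the manner of Quillen and Gabber. Local cohomology is then computed by a \v Cech complex, which remains to be proved exact.

The difficulty is that a point of codimension $r>q$ is invisible to the coniveau spectral sequence of $\Pi_q$. In the second step, we detect its top local cohomology group in $\Pi_{q-2}(\Theta)$, for an open subset $\Theta\subset\A^r$ glued from $r$ affine pieces arranged in a cycle. This costs two degrees, \emph{whatever the value of $r$}. One more degree is needed because $\Theta$ is not affine, which explains the bound $q\geq3$. The scheme $\Theta$ is modelled on the complement of the coordinate subspace arrangement of a polygon, a familiar object in toric topology \cite{BP}; motivic versions of such spaces are studied in \cite{Horn}.

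\section*{Plan of this work}

The second section recalls what we use from \cite{DP}, and computes cohomology in degrees $0$ and $1$ on open subsets of relative affine lines. The third section proves an acyclicity criterion which extends this computation to all degrees. The fourth section contains the polygon construction and the proof of the Cohen-Macaulay property. The fifth section treats $\PP^1$-local spaces and constructs the example of Theorem \ref{thm:B}.

\section*{Notation}

We write $\Sm_k$ for the category of smooth separated $k$-schemes of finite type. An \emph{essentially smooth} scheme is a noetherian cofiltered limit of objects of $\Sm_k$ along affine \'etale maps. Presheaves are extended to such schemes by taking colimits. A \emph{function field} over $k$ is the function field of a connected object of $\Sm_k$. We write $X_x$ and $X_x^h$ for the localization and henselization at $x$, and $H^n_x(X,M)=H^n_x(X_x,M)$. Except in \S\ref{sec:counter}, cohomology is Nisnevich cohomology unless otherwise stated.

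A \emph{punctured line} is a dense open subset of $\A^1_k$, possibly $\A^1_k$ itself. A \emph{box} is a finite product of punctured lines. For a presheaf $M$ and $Y\in\Sm_k$, we put $M^Y=M(-\times Y)$. The kernel of a pointed map is the preimage of the base point $*$, which we call the trivial element.

\section{Gersten complexes and punctured lines}

\subsection{The Gabber property}

\begin{notation}
By a \emph{theory} on $\Sm_k$ we mean a Nisnevich-local cohomotopy theory with supports, with values in sets, in the sense of \cite[3.4]{DP}. Here is what we use. For $Z$ closed in $X\in\Sm_k$, one has pointed sets $\Pi_j(X,Z)$, $j\geq0$, which are groups for $j\geq1$ and abelian for $j\geq2$. They are contravariant for maps of pairs $f:(X',Z')\to(X,Z)$ with $f^{-1}(Z)\subset Z'$. We put $\Pi_j(X)=\Pi_j(X,X)$. For closed subsets $Z\subset T$ there is an exact sequence
$$
\cdots\to\Pi_j(X,Z)\to\Pi_j(X,T)\to\Pi_j(X-Z,T-Z)\xrightarrow{\partial}\Pi_{j-1}(X,Z)\to\cdots\to\Pi_0(X-Z,T-Z),
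$$
understood to be natural in $(X,T,Z)$. The maps between groups are homomorphisms. For $j=1$, the map $\partial$ is the orbit map of the base point for a left action. Finally, $\Pi_*$ satisfies Nisnevich excision and takes disjoint unions of schemes, or of supports, to products.

A pointed Nisnevich sheaf of spaces $F$ defines a theory, with $\Pi_j(X,Z)$ the $j$-th homotopy group of the fiber of $F(X)\to F(X-Z)$.
\end{notation}

Let $\iota:\A^1\to\PP^1$ be the inclusion, $\pi:\A^1\to\Spec k$ the projection, and $s_\infty$ the section of $\PP^1$ at infinity.

\begin{definition}\label{df:gabber}
A theory has the \emph{Gabber property} \cite[Def. 4.2]{DP} if
$$
\iota^*=\pi^*s_\infty^*:\Pi_j(\PP^1_X,\PP^1_Z)\to\Pi_j(\A^1_X,\A^1_Z)
$$
for all $j\geq0$, all affine $X\in\Sm_k$ and all closed $Z\subset X$. It has the \emph{quasi-affine Gabber property} if moreover this identity holds when $j=0$ and $Z=X$ is smooth and quasi-affine.
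\end{definition}

Both properties pass to the base change of $\Pi_*$ to a function field over $k$. They also pass to the theory $\Pi^Y_*(X,Z)=\Pi_*(X\times Y,Z\times Y)$, for $Y$ smooth and affine.

\begin{example}\label{ex:deflatable}
Both properties hold for the theory defined by $F$ if $\iota^*$ and $\pi^*s_\infty^*$ are homotopic as maps of pointed presheaves $F^{\PP^1}\to F^{\A^1}$. Such sheaves are called \emph{deflatable} in \cite{EM,BK}. They include the $\A^1$-invariant sheaves and the $\PP^1$-invariant ones.
\end{example}

Until the end of Section \ref{sec:cousin}, all theories are assumed to have the Gabber property. The first point of the next lemma is Gabber's trick, as in \cite[Lem. 4.4]{DP}.

\begin{lemma}\label{lm:key}
Let $V$ be affine and essentially smooth, $B\subset V$ closed, $U$ a punctured line and $j\geq0$.
\begin{enumerate}
\item If $S\subset\A^1_B$ is closed and finite over $V$, then $\Pi_j(\A^1_V,S)\to\Pi_j(\A^1_V,\A^1_B)$ is trivial.
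\item The map $\Pi_j(V\times\A^1,B\times\A^1)\to\Pi_j(V\times U,B\times U)$ has trivial kernel.
\item Suppose $V$ is local with closed point $v$, and let $\eta$ be the generic point of $v\times U$. Then $\Pi_j(V\times U,v\times U)\to\Pi_j((V\times U)_\eta,\eta)$ has trivial kernel.
\end{enumerate}
Under the quasi-affine Gabber property, (1) and (2) also hold for $j=0$ and $V=B$ smooth and quasi-affine.
\end{lemma}
\begin{proof}
(1) By excision, a class extends to $\Pi_j(\PP^1_V,S)$. Its image in $\Pi_j(\PP^1_V,\PP^1_B)$ is trivial on $\PP^1_V-S$, hence at infinity, hence on $\A^1_V$.

(2) By excision and exactness, an element of the kernel comes from $\Pi_j(\A^1_V,S)$ with $S=B\times(\A^1-U)$. Apply (1).

(3) An element of the kernel comes from $\Pi_j(V\times U,S)\simeq\Pi_j(\A^1_V,S)$, for a finite set $S$ of closed points of $v\times U$. Apply (1) with $B=v$, and restrict to $V\times U$.

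The same arguments prove the last assertion.
\end{proof}

\begin{notation}
For $X$ essentially smooth and $0\leq p\leq j$, the Gersten complex has terms
$$
C^p(X,\Pi_j)={\prod_{x\in X^{(p)}}}'\ \Pi_{j-p}(X_x,x),
$$
where the prime means that almost all components are trivial. The component of $d^p$ at $z\in X^{(p+1)}$ is the boundary map of a triple $(X_z,D,z)$, where $D$ is closed of codimension $p$ and supports the given element. A \emph{cocycle} is an element of the kernel of $d^p$. We use the following part of the unstable Bloch-Ogus-Gabber theorem.
\end{notation}

\begin{theorem}[{\cite[Prop. 4.6]{DP}}]\label{thm:DP}
Let $W$ be essentially smooth and local, with field of fractions $L$. The map $\Pi_j(W)\to\Pi_j(L)$ has trivial kernel for $j\geq0$. For $j\geq1$, its image is the kernel of $d^0$. For $j\geq2$, the kernel of $d^1$ in $C^1(W,\Pi_j)$ is the image of $d^0$.
\end{theorem}

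Hence, for $j\geq1$, the Zariski sheaf $\uPi_j$ associated with $\Pi_j$ is given by
\begin{equation}\label{eq:kernel}
\uPi_j(X)=\ker\big(d^0:C^0(X,\Pi_j)\to C^1(X,\Pi_j)\big).
\end{equation}
By excision it is a Nisnevich sheaf. It has the \emph{Hartogs property}: restriction to the complement of a closed subset $Z$ is injective if $\codim Z\geq1$, and bijective if $\codim Z\geq2$.

\subsection{Cohomology in degrees zero and one}

\begin{proposition}\label{prop:low}
Let $W$ be essentially smooth and local, and $U$ a punctured line.
\begin{enumerate}
\item For $j\geq1$, the map $\Pi_j(W\times U)\to\uPi_j(W\times U)$ is bijective. In other words, $(\uPi_j)^U$ is the $j$-th homotopy sheaf of the theory $\Pi^U_*$.
\item For $j\geq1$ and every box $Y$, one has $\Pi_j(Y)=\uPi_j(Y)$. In particular, a generically trivial element of $\Pi_j(Y)$ is trivial.
\item For $j\geq2$, one has $H^1(W\times U,\uPi_j)=0$.
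\end{enumerate}
\end{proposition}
\begin{proof}
Put $X=W\times U$. For $x\in W$, let $\eta_x$ be the generic point of the curve $x\times U$. It has the same codimension as $x$. Restriction to these points defines maps
$$
\rho:C^p(W,\Pi_j^U)\to C^p(X,\Pi_j),
$$
which have trivial kernels by Lemma \ref{lm:key}(3). For $i\geq1$ there is an exact sequence
\begin{equation}\label{eq:curve}
\Pi_i(W_x\times U,x\times U)\to\Pi_i(X_{\eta_x},\eta_x)\to{\prod_y}'\ \Pi_{i-1}(X_y,y),
\end{equation}
where $y$ runs over the closed points of $x\times U$. A point of $X^{(p+1)}$ is either such a point $y$, with $x\in W^{(p)}$, or a point $\eta_z$ with $z\in W^{(p+1)}$. It follows that $\rho$ commutes with the differentials: at $\eta_z$ this is the naturality of $\partial$, and at $y$ both composites are trivial.

Conversely, let $\beta\in C^p(X,\Pi_j)$, $p<j$, be a cocycle whose nontrivial components are all at points $\eta_x$. By \eqref{eq:curve} we have $\beta=\rho(\beta')$ for some $\beta'$. Since $\rho$ has trivial kernel, $\beta'$ is a cocycle.

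This applies to all cocycles of degree $0$. So (1) follows from \eqref{eq:kernel} and Theorem \ref{thm:DP} for $\Pi^U_*$. Point (2) follows by induction on the number of factors of $Y$.

For (3), take a $\uPi_j$-torsor on $X$ and a generic section $s$. Comparing $s$ with sections over the henselizations of $X$, and using excision, we get a cocycle $\beta\in C^1(X,\Pi_j)$. Changing $s$ changes $\beta$ by an arbitrary element of the image of $d^0$. If $\beta$ is trivial, then $s$ extends over every henselization by \eqref{eq:kernel}, uniquely, and the torsor is trivial.

Let $L$ be the field of fractions of $W$. For $i=j$ and $x$ the generic point of $W$, the sequence \eqref{eq:curve} continues with $\Pi_{j-1}(U_L)\to\Pi_{j-1}(L(t))$. This map has trivial kernel by Lemma \ref{lm:key}(3), so the second map of \eqref{eq:curve} is onto. We can therefore choose $s$ so that $\beta$ is trivial at all closed points of $U_L$. Then $\beta=\rho(\beta')$ for a cocycle $\beta'$. By Theorem \ref{thm:DP}, $\beta'=d^0\gamma$, and so $\beta=d^0\rho(\gamma)$.
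\end{proof}

\section{An acyclicity criterion}

\subsection{From degree one to all degrees}

In this section, a \emph{henselization} over $k$ is a scheme $X_x^h$ with $X\in\Sm_k$. We begin with a standard normal form.

\begin{lemma}\label{lm:normal}
A henselization of dimension $d$ is $k$-isomorphic to the henselization of $\A^d_K$ at a closed point, for some function field $K$ over $k$.
\end{lemma}
\begin{proof}
Choose \'etale coordinates $t_1,\dots,t_N$ on $X$ near $x$. Order them so that the values of the first $N-d$ form a transcendence basis of $\kappa(x)$ over $k$. Then $x$ is a closed point of the generic fiber $X_0$ of $(t_1,\dots,t_{N-d})$, which is \'etale over $\A^d_{K_0}$, where $K_0=k(t_1,\dots,t_{N-d})$. Let $K$ be the separable closure of $K_0$ in $\kappa(x)$. The scheme $X_0\otimes_{K_0}K$ has a point over $x$ with residue field $\kappa(x)$. At this point, the residue extension of the \'etale map to $\A^d_K$ is both separable and purely inseparable, hence trivial.
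\end{proof}

\begin{definition}
Let $\cC$ be a class of pairs $(k,M)$, where $k$ is a field and $M$ is an abelian Nisnevich sheaf on $\Sm_k$. We call $\cC$ \emph{admissible} if:
\begin{enumerate}
\item[(a)] $\cC$ is stable under base change to function fields, and under $M\mapsto M^U$ for punctured lines $U$;
\item[(b)] for $(k,M)\in\cC$, restriction of sections of $M$ to a dense open subset is injective;
\item[(c)] for $(k,M)\in\cC$, one has $H^1(W\times U,M)=0$ for all henselizations $W$ and punctured lines $U$.
\end{enumerate}
\end{definition}

By Proposition \ref{prop:low}, the sheaves $\uPi_q$, $q\geq2$, of all theories with the Gabber property form an admissible class.

\begin{theorem}\label{thm:acyclic}
If $(k,M)$ belongs to an admissible class $\cC$, then $H^n(W\times U,M)=0$ for all $n\geq1$, all henselizations $W$ and all punctured lines $U$.
\end{theorem}
\begin{proof}
Let $A(n,d)$ be this statement in degree $n$, for all members of $\cC$ and all $W$ of dimension at most $d$. By (a) and Lemma \ref{lm:normal}, we may always take $W$ to be the henselization of $\A^d_k$ at a closed point $w$.

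\smallskip\noindent\textbf{Step 1.} \emph{Assume $A(n,d)$, with $n\geq1$. Then $H^{n+1}_{W\times Z}(W\times\A^1,M)=0$ for all members of $\cC$, all finite closed $Z\subset\A^1_k$, and all $W$ of dimension at most $d$.}

Put $X=\A^d\times\A^1$ and $D=\A^d\times Z$. If $E\subset X$ is closed and finite over $\A^d$, then $E_W$ is a disjoint union of henselian local schemes. By excision,
\begin{equation}\label{eq:finite}
H^{n+1}_{E_W}(W\times\A^1,M)=\bigoplus_{y\in E,\ y\mapsto w}H^{n+1}_E(X^h_y,M),
\end{equation}
compatibly with enlarging $E$. So it suffices to show that every $\alpha\in H^{n+1}_D(X_y^h,M)$ vanishes, for $y$ a closed point of $D$.

Consider the colimit of the groups $H^{n+1}_E(X^h_y,M)$ over all hypersurfaces $E\subset X$. It lies between $H^n$ of the generic point of $X_y^h$ and $H^{n+1}(X^h_y,M)$, so it is zero. Hence $\alpha$ dies in $H^{n+1}_E(X_y^h,M)$ for some hypersurface $E\supset D$.

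By Nagata's form of Noether normalization, there is an automorphism
$$
(x_1,\dots,x_d,t)\mapsto(x_1+t^{e_1},\dots,x_d+t^{e_d},t)
$$
of $X$ which makes $E$ finite over $\A^d$. This automorphism \emph{preserves $D$}. Apply it, and let $W'$ be the henselization of $\A^d$ at the new projection of $y$. By \eqref{eq:finite}, we can view $\alpha$ as an element of $H^{n+1}_{W'\times Z}(W'\times\A^1,M)$, and it dies when the support is enlarged to $E_{W'}$. It therefore dies in $H^{n+1}(W'\times\A^1,M)$. So it comes from $H^n(W'\times(\A^1-Z),M)$, which is zero by $A(n,d)$.

\smallskip\noindent\textbf{Step 2.} We prove $A(n,d)$ by induction on $n$, and then on $d$. The case $n=1$ is (c). For $n\geq2$, the case $d=0$ holds because a curve has cohomological dimension at most $1$. Let $n\geq2$ and $d\geq1$.

Let $R^b$ be the sheaf associated with $X\mapsto H^b(X\times U,M)$. We have $R^0=M^U$ and $R^b=0$ for $0<b<n$, and we must show that $R^n(W)=0$. Write $\A^d=\A^{d-1}\times\A^1$. Let $W'$ be the henselization of $\A^{d-1}$ at the image of $w$, and let $Z$ be the image of $w$ in $\A^1$. By $A(n,d-1)$, the sheaf $R^n$ vanishes on $(\A^d)_w-\{w\}$, hence on $W-\{w\}$. By excision,
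$$
R^n(W)=H^0_w(W,R^n)\subset H^0_{W'\times Z}(W'\times\A^1,R^n).
$$
The Leray spectral sequence with supports gives an exact sequence
$$
H^n_{W'\times Z\times U}(W'\times\A^1\times U,M)\to H^0_{W'\times Z}(W'\times\A^1,R^n)\to H^{n+1}_{W'\times Z}(W'\times\A^1,M^U).
$$
The last group vanishes by $A(n,d-1)$ and Step 1 for $M^U$.

To treat the first group, let $T^b$ be the sheaf associated with $X\mapsto H^b_{X\times Z}(X\times\A^1,M)$. We have $T^0=0$ by (b), and $T^b=0$ for $2\leq b\leq n$ by Step 1 and induction on $n$. The Leray spectral sequence for the projection to $W'\times U$ shows that the first group is a subquotient of $H^{n-1}(W'\times U,T^1)$. By (b) and (c), the sequence
$$
0\to M^{\A^1}\to M^{\A^1-Z}\to T^1\to0
$$
is exact. So $H^{n-1}(W'\times U,T^1)$ lies between $H^{n-1}(W'\times U,M^{\A^1-Z})$ and $H^n(W'\times U,M^{\A^1})$. These vanish by $A(n-1,d-1)$ and $A(n,d-1)$.
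\end{proof}

\subsection{Boxes and change of topology}

\begin{corollary}\label{cor:boxes}
Let $(k,M)$ belong to an admissible class, for instance $M=\uPi_q$ with $q\geq2$. Then $H^n(Y,M)=0$ for all boxes $Y$ and all $n\geq1$. Moreover, $H^n_Z(X_\zar,M)\simeq H^n_Z(X_\nis,M)$ for all $n\geq0$, all $X\in\Sm_k$ and all closed $Z\subset X$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:acyclic} gives $H^n(X\times U,M)=H^n(X,M^U)$. The first assertion follows by induction on the number of factors.

For the second, it suffices to show that every $\alpha\in H^n(X,M)$, $n\geq1$, vanishes on a Zariski neighborhood of any given point $x$. We use induction on $\dim X$, for all members of the class. The class $\alpha$ is generically trivial, so it lifts to cohomology with support in a nowhere dense closed subset $Z$. We may assume that $x\in Z$. Gabber's presentation lemma (\cite[Th. 3.1.1]{CHK}, and \cite{HK} for finite fields) gives, after shrinking $X$ around $x$, an \'etale map $\varphi:X\to\A^1_V$ with $V$ smooth, such that $Z\to\A^1_V$ is a closed immersion and $\varphi^{-1}\varphi(Z)=Z$. By excision, $\alpha$ is pulled back from $H^n(\A^1_V,M)=H^n(V,M^{\A^1})$. We conclude by induction.
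\end{proof}

\section{Unstable Cousin resolutions}\label{sec:cousin}

\subsection{Mayer-Vietoris maps along a polygon}

\begin{notation}
For an open cover $X=A\cup B$ and $j\geq0$, let $\delta_{A,B}$ be the composite
$$
\Pi_{j+1}(A\cap B)\xrightarrow{\partial}\Pi_j(A,A-B)\simeq\Pi_j(X,X-B)\to\Pi_j(X).
$$
It is natural in $(X,A,B)$, and it is a homomorphism if $j\geq1$. It has the two usual properties.
\begin{enumerate}
\item[(MV1)] The kernel of $\delta_{A,B}$ consists of the products $ba$, where $b$ comes from $\Pi_{j+1}(B)$ and $a$ comes from $\Pi_{j+1}(A)$.
\item[(MV2)] The image of $\delta_{A,B}$ consists of the elements which are trivial on $A$ and on $B$.
\end{enumerate}
Indeed, $\delta_{A,B}(\gamma)$ is trivial if and only if $\partial\gamma=\partial(b|_{A\cap B})$ for some $b\in\Pi_{j+1}(B)$. This means that $\partial(b^{-1}\gamma)$ is trivial, that is, that $b^{-1}\gamma$ comes from $A$. An element trivial on $B$ lifts to $\Pi_j(A,A-B)$, and the lift is a boundary if and only if the element is trivial on $A$.
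\end{notation}

\begin{notation}\label{num:cube}
Fix punctured lines $U_i=\A^1-Z_i$, for $1\leq i\leq r$. For $\sigma\subset\{1,\dots,r\}$, let $V_\sigma\subset\A^r$ be the box whose $i$-th factor is $\A^1$ if $i\in\sigma$, and $U_i$ otherwise. Thus $V_\sigma\cap V_\tau=V_{\sigma\cap\tau}$. For $q\geq2$, the groups $\Pi_q(V_\sigma)$ are subgroups of $\Pi_q(V_\varnothing)$ by Proposition \ref{prop:low}(2). For $r\geq3$, we put
$$
\Theta=V_{1,2}\cup V_{2,3}\cup\dots\cup V_{r-1,r}\cup V_{r,1}.
$$
\end{notation}

\begin{proposition}\label{prop:polygon}
For $q\geq2$ and $r\geq3$, there is a pointed map $\delta:\Pi_q(V_\varnothing)\to\Pi_{q-2}(\Theta)$, natural in the theory $\Pi_*$, whose kernel is $\sum_{i=1}^r\Pi_q(V_i)$.
\end{proposition}
\begin{proof}
Cut the polygon into the path $P=V_{1,2}\cup\dots\cup V_{r-1,r}$ and the edge $E=V_{r,1}$. Then $P\cap E=V_1\cup V_r$ and $V_1\cap V_r=V_\varnothing$. Put
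$$
\delta'=\delta_{V_1,V_r}:\Pi_q(V_\varnothing)\to\Pi_{q-1}(P\cap E),\qquad\delta=\delta_{P,E}\circ\delta'.
$$
The map $\delta'$ is a homomorphism with kernel $\Pi_q(V_1)+\Pi_q(V_r)$.

Let $P_{\leq i}=V_{1,2}\cup\dots\cup V_{i-1,i}$ and $P_{\geq i}=V_{i,i+1}\cup\dots\cup V_{r-1,r}$. For $1<i<r$, these two open sets cover $P$ and meet in $V_i$. Let $\delta_i:\Pi_q(V_i)\to\Pi_{q-1}(P)$ be the corresponding Mayer-Vietoris map. Since $V_1\subset P_{\leq i}$ and $V_r\subset P_{\geq i}$, naturality gives
\begin{equation}\label{eq:restrict}
\delta_i(m)|_{P\cap E}=\delta'(m)\qquad\text{for }m\in\Pi_q(V_i).
\end{equation}
So if $m\in\sum_i\Pi_q(V_i)$, then $\delta'(m)$ extends to $P$, and $\delta(m)$ is trivial by (MV1).

Conversely, suppose that $\delta(m)$ is trivial. Write $\delta'(m)=ba$ with $b\in\Pi_{q-1}(E)$ and $a\in\Pi_{q-1}(P)$. The open set $P$ contains all the $V_i$, so its complement in $\A^r$ has codimension at least $2$. By the Hartogs property and Proposition \ref{prop:low}(2), some $c\in\Pi_{q-1}(\A^r)$ has the same generic value as $a$. Replacing $(b,a)$ by $(bc,c^{-1}a)$, we may assume that $a$ is generically trivial. As $\delta'(m)$ is generically trivial by (MV2), so is $b$. By Proposition \ref{prop:low}(2), $b$ is trivial, and $a$ is trivial on each box $V_{l,l+1}$, $1\leq l<r$.

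We claim that any $a\in\Pi_{q-1}(P)$ with the latter property is a product of elements $\delta_i(m_i)$. Suppose that $a$ is trivial on $P_{\leq i}$, with $1<i<r$; this holds for $i=2$. Apply (MV2) to the cover of $P_{\leq i+1}$ by $P_{\leq i}$ and $V_{i,i+1}$, which meet in $V_i$. By naturality, $a$ agrees on $P_{\leq i+1}$ with $\delta_i(m_i)$ for some $m_i\in\Pi_q(V_i)$. Then $a\,\delta_i(m_i)^{-1}$ is trivial on $P_{\leq i+1}$. It is still trivial on each $V_{l,l+1}$, since this box lies in $P_{\leq i}$ or in $P_{\geq i}$. As $P_{\leq r}=P$, the claim follows by induction.

By \eqref{eq:restrict}, we get $\delta'(m)=\delta'(m_2+\dots+m_{r-1})$. Hence $m\in\sum_i\Pi_q(V_i)$.
\end{proof}

\begin{lemma}\label{lm:inj}
Let $\Omega\subset\A^r$ be a dense open subset and $U$ a punctured line. The map $\Pi_j(\Omega\times\A^1)\to\Pi_j(\Omega\times U)$ has trivial kernel for $j\geq1$. Under the quasi-affine Gabber property, this also holds for $j=0$.
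\end{lemma}
\begin{proof}
The case $j=0$ is the last assertion of Lemma \ref{lm:key}. Let $j\geq1$, let $B=\A^r-\Omega$, and let $\beta$ be in the kernel. The class $\partial\beta\in\Pi_{j-1}(\A^r\times\A^1,B\times\A^1)$ is trivial over $\A^r\times U$, hence trivial by Lemma \ref{lm:key}(2). So $\beta$ extends to $\A^{r+1}$. The extension is generically trivial, hence trivial by Proposition \ref{prop:low}(2).
\end{proof}

\subsection{The Cohen-Macaulay property}

\begin{notation}
Fix $q\geq2$ and put $M=\uPi_q$. With Notation \ref{num:cube}, and for $Y$ a box, let
$$
h^n_r(Y)=H^n_{Z_1\times\dots\times Z_r\times Y}(\A^r\times Y,M).
$$
The complement of the support is covered by the $r$ boxes $\{t_i\notin Z_i\}$, and all their intersections are boxes. By Corollary \ref{cor:boxes}, the groups $h^n_r(Y)$ are computed by the augmented \v Cech complex, which lives in degrees $0,\dots,r$. With Proposition \ref{prop:low}(2), this gives $h^n_r(Y)=0$ for $n>r$, and
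\begin{equation}\label{eq:top}
h^r_r(Y)=\Pi_q(V_\varnothing\times Y)\Big/\sum_{i=1}^r\Pi_q(V_i\times Y).
\end{equation}
\end{notation}

\begin{proposition}\label{prop:top}
Assume that $r\leq2$, or that $q\geq3$, or that $\Pi_*$ has the quasi-affine Gabber property. Then $h^r_r(\A^1\times Y)\to h^r_r(U\times Y)$ is injective, for every punctured line $U$ and every box $Y$.
\end{proposition}
\begin{proof}
Replacing $\Pi_*$ by $\Pi^Y_*$ in \eqref{eq:top}, we may assume that $Y=\Spec k$. The cases $r=0$ and $r=1$ follow from the Hartogs property of $M$, on $\A^1$ and $\A^2$ respectively.

Let $r\geq3$. Take $m\in\Pi_q(V_\varnothing\times\A^1)$ whose class in $h^r_r(U)$ is zero. Apply Proposition \ref{prop:polygon} to the morphism of theories $\Pi_*^{\A^1}\to\Pi_*^U$. It shows that $\delta(m)\in\Pi_{q-2}(\Theta\times\A^1)$ is trivial on $\Theta\times U$. By Lemma \ref{lm:inj}, $\delta(m)$ is trivial. So the class of $m$ in $h^r_r(\A^1)$ is zero, by Proposition \ref{prop:polygon} again.

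For $r=2$, argue in the same way with $\delta_{V_1,V_2}:\Pi_q(V_\varnothing)\to\Pi_{q-1}(V_1\cup V_2)$ in place of $\delta$. Its kernel is $\Pi_q(V_1)+\Pi_q(V_2)$, and Lemma \ref{lm:inj} applies because $q-1\geq1$.
\end{proof}

\begin{theorem}\label{thm:CM}
Let $q\geq2$, and let $x$ be a point of codimension $c$ in $X\in\Sm_k$. In both the Zariski and Nisnevich topologies, $H^n_x(X,\uPi_q)=0$ for $n<\min(3,c)$ and for $n>c$. If $q\geq3$, or if $\Pi_*$ has the quasi-affine Gabber property, then $H^n_x(X,\uPi_q)=0$ for all $n\neq c$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:boxes}, it suffices to treat the Nisnevich topology. By excision and Lemma \ref{lm:normal}, we may change the base field and assume that $x$ is a closed point of $\A^c_k$. Let $Z_i$ be its image in the $i$-th factor. Then $H^n_x(X,M)$ is a direct summand of $h^n_c(\Spec k)$, so it vanishes for $n>c$.

For $r<c$ and every box $Y$, there is a localization sequence
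$$
h^{n-1}_r(U_{r+1}\times Y)\to h^n_{r+1}(Y)\to h^n_r(\A^1\times Y)\to h^n_r(U_{r+1}\times Y).
$$
Suppose that $h^n_r$ vanishes on all boxes for $n<r$, as it does for $r=0$. If Proposition \ref{prop:top} applies to $r$, the sequence shows that $h^n_{r+1}$ vanishes on all boxes for $n<r+1$. Induction on $r$ gives the last assertion.

In general, this induction reaches $r=\min(3,c)$. For $r\geq3$, the same sequence shows that the vanishing of $h^n_r$ for $n<3$ implies that of $h^n_{r+1}$ for $n<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Point (1) is Corollary \ref{cor:boxes}, and the vanishing statements are Theorem \ref{thm:CM}. When $\uPi_q$ is Cohen-Macaulay, its coniveau spectral sequence is concentrated on one line. So the Cousin complex of $W$ computes $H^*(W_\zar,\uPi_q)$, which is $\Pi_q(W)$ in degree $0$ and vanishes in positive degrees.
\end{proof}

\begin{remark}
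The terms of degree $c>q$ of the Cousin complex have no counterpart in the Gersten complex of $\Pi_q$. Formula \eqref{eq:top} nevertheless expresses them through $\Pi_q$. For the origin of $\A^c$, one gets the quotient of $\Pi_q(\Gm^c)$ by the sum of the subgroups $\Pi_q(\Gm^{i-1}\times\A^1\times\Gm^{c-i})$. This quotient replaces Morel's contraction $(\uPi_q)_{-c}$.
\end{remark}

\section{Examples and a counterexample}

\subsection{\texorpdfstring{$\PP^1$}{P1}-local spaces}

An abelian sheaf $M$ is \emph{strictly} (resp.\ \emph{strongly}) $\PP^1$-invariant if $H^n(X,M)\to H^n(\PP^1_X,M)$ is bijective for all $X\in\Sm_k$ and all $n$ (resp.\ $n\leq1$).

\begin{corollary}\label{cor:P1}
Let $k$ be any field.
\begin{enumerate}
\item If $F$ is a pointed $\PP^1$-invariant Nisnevich sheaf of spaces on $\Sm_k$ and $q\geq2$, then $\pi_q(F)$ is strictly $\PP^1$-invariant, and Cohen-Macaulay on every smooth $k$-scheme.
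\item A strongly $\PP^1$-invariant abelian sheaf is strictly $\PP^1$-invariant.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $M$ belong to an admissible class and let $W$ be a henselization. By Theorem \ref{thm:acyclic}, the cohomology of $M$ on $\PP^1_W$ is computed by the complex
\begin{equation}\label{eq:P1}
M(W\times\A^1)\oplus M(W\times(\PP^1-0))\to M(W\times\Gm).
\end{equation}
By the Leray spectral sequence, $M$ is strictly $\PP^1$-invariant as soon as these maps are onto with kernel $M(W)$.

(1) The Cohen-Macaulay property follows from Example \ref{ex:deflatable} and Theorem \ref{thm:CM}. For $M=\pi_q(F)$, Proposition \ref{prop:low}(1) identifies \eqref{eq:P1} with a part of the Mayer-Vietoris sequence of $F$. So its kernel is the image of $\Pi_q(\PP^1_W)=M(W)$. Its cokernel embeds in the kernel of $\Pi_{q-1}(\PP^1_W)\to\Pi_{q-1}(\A^1_W)$, which is trivial since $\Pi_{q-1}(\PP^1_W)=\Pi_{q-1}(W)$.

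(2) It suffices to show that strongly $\PP^1$-invariant sheaves form an admissible class. They are stable under base change to function fields. If $M$ is one of them, then $M^U$ is $\PP^1$-invariant, and $H^1(\PP^1_X,M^U)$ embeds in $H^1(\PP^1_X\times U,M)=H^1(X\times U,M)$. So $s_\infty^*$ is injective on $H^1(\PP^1_X,M^U)$, which gives (a). The theory defined by $K(M,1)$ has the Gabber property and $\uPi_1=M$, which gives (b). Finally, let $L$ be the field of fractions of $W$. The maps
$$
H^1(W\times U,M)\to H^1(U_L,M)\to H^1(L(t),M)=0
$$
are injective, by Theorem \ref{thm:DP} for $\Pi_0^U$ and Lemma \ref{lm:key}(3). This gives (c).
\end{proof}

\subsection{A second homotopy sheaf which is not Cohen-Macaulay}\label{sec:counter}

\begin{notation}
Let $k$ be any field, $\ell$ a prime invertible in $k$, and $\Lambda=\mathbb Z/\ell$. In this subsection, sheaves are \'etale sheaves of $\Lambda$-modules on $\Sm_k$, and cohomology is \'etale cohomology. The free sheaves $\Lambda[Y]$, for $Y$ smooth and affine, generate this category, and $\Ext^i(\Lambda[Y],G)=H^i(Y,G)$.

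We call a sheaf $G$ \emph{deep} if $H^i_Z(X,G)=0$ for all $X\in\Sm_k$, all closed $Z\subset X$ and all $i<\codim Z$. Deep sheaves are stable under extensions, direct sums and filtered colimits. The kernel of an epimorphism between deep sheaves is deep. We call $G$ \emph{acyclic} if $H^i(Y,G)=0$ for all $i\geq1$ and all affine $Y\in\Sm_k$.

Our example will be a third syzygy of a sheaf with sections supported at closed points, taken with respect to deep sheaves.
\end{notation}

\begin{lemma}
If $Y$ is smooth and affine, then $\Lambda[Y]$ is deep.
\end{lemma}
\begin{proof}
Let $X$ be smooth and connected, of dimension $d$, with function field $K$. For a closed point $w\in Y_K$ with residue field separable over $K$, let $N_w$ be the normalization of its closure in $X\times Y$. Let $E_w\subset N_w$ be the largest open subset which is \'etale over $X$.

Let $X'$ be connected and \'etale over $X$. A morphism $X'\to Y$ sends the generic point of $X'$ to one such $w$, and its graph lifts uniquely to a dominant $X$-morphism $X'\to N_w$. This lift is unramified with normal target, hence \'etale \cite[I, 9.5]{SGA1}. So it lands in $E_w$. Thus $Y$ restricts on the small \'etale site of $X$ to $\coprod_wE_w$. It follows that $\Lambda[Y]$ restricts to $\bigoplus_wf_{w!}\Lambda$, where $f_w:E_w\to X$ is the projection.

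We use de Jong's theorem \cite[Tag 0ECD]{Stacks}: for a morphism of finite type from a normal scheme to an excellent regular scheme over a field, the inclusion of the \'etale locus is affine. As $N_w$ is affine over $X$, the \'etale morphism $f_w$ is affine. By Artin's theorem \cite[Cor. 4.1.3]{BBD}, $f_{w!}\Lambda[d]$ is perverse. So for a closed immersion $i:Z\to X$, the complex $i^!f_{w!}\Lambda$ lies in degrees at least $d-\dim Z$.
\end{proof}

The next argument is the approximation method of Salce \cite{Salce} and Eklof-Trlifaj \cite{ET}.

\begin{lemma}\label{lm:approx}
Every sheaf $G$ is the quotient of a deep sheaf by an acyclic subsheaf.
\end{lemma}
\begin{proof}
Let $N$ be a sheaf, $A$ a deep sheaf, and $\xi\in\Ext^i(A,N)$ with $i\geq2$. There is an epimorphism onto $A$ from a sum of generators $\Lambda[Y]$ which kills $\xi$. Its kernel $A'$ is deep, and $\xi$ factors through an element of $\Ext^{i-1}(A',N)$. By induction, every $\xi\in H^i(Y,N)$, with $i\geq1$ and $Y$ affine, factors through a class $e_\xi\in\Ext^1(A_\xi,N)$ with $A_\xi$ deep.

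Let $N^+$ be the extension of $\bigoplus_\xi A_\xi$ by $N$ with class $(e_\xi)$, where $\xi$ runs over all such classes, for $Y$ in a set of representatives. All the $\xi$ die in the cohomology of $N^+$. The colimit $N^\infty$ of $N\subset N^+\subset N^{++}\subset\cdots$ is therefore acyclic, and $N^\infty/N$ is deep.

Now write $G=P'/N$, with $P'$ a sum of generators. The pushout $P=P'\oplus_NN^\infty$ is an extension of $N^\infty/N$ by $P'$, so it is deep, and $G=P/N^\infty$.
\end{proof}

\begin{lemma}\label{lm:hartogs}
If a presheaf $S$ on $\Sm_k$ has the Hartogs property, then $\iota^*=\pi^*s_\infty^*:S(\PP^1)\to S(\A^1)$.
\end{lemma}
\begin{proof}
Pull back $s\in S(\PP^1)$ to $\A^2-0$, and extend it to $\tilde s\in S(\A^2)$. The pullbacks of $\tilde s$ along $(\lambda,v)\mapsto\lambda v$ and $(\lambda,v)\mapsto v$ agree on $\Gm\times(\A^2-0)$, hence on $\A^1\times\A^2$. Setting $\lambda=0$ shows that $\tilde s$ comes from $\Spec k$. Both $\iota$ and $s_\infty\pi$ lift to $\A^2-0$, whence the result.
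\end{proof}

\begin{theorem}\label{thm:counter}
There is an abelian Nisnevich sheaf $M$ on $\Sm_k$ such that the theory defined by $K(M,2)$ has the Gabber property, and $H^3_x(X_t,M)\neq0$ for $t=\zar,\nis$ and every closed point $x$ of codimension at least $4$ in a smooth $k$-scheme $X$.
\end{theorem}
\begin{proof}
Let $G_0(X)$ be the group of all maps of sets $X(\bar k)\to\Lambda$. This is a sheaf, and $H^0_x(X,G_0)\neq0$ for every closed point $x$. By Lemma \ref{lm:approx}, there are exact sequences
$$
0\to G_{n+1}\to P_n\to G_n\to0\qquad(n=0,1,2)
$$
with $P_n$ deep and $G_{n+1}$ acyclic. By induction on $n$,
\begin{equation}\label{eq:depth}
H^i_Z(X,G_n)=0\qquad\text{for }i<\min(n,\codim Z).
\end{equation}
Put $M=G_3$. Since $M$ is acyclic, its \'etale, Nisnevich and Zariski cohomology agree, with any supports. In particular, the theory defined by $K(M,2)$ is $\Pi_j(X,Z)=H^{2-j}_Z(X,M)$. For $x$ as in the statement, the boundary maps give injections
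$$
0\neq H^0_x(X,G_0)\hookrightarrow H^1_x(X,G_1)\hookrightarrow H^2_x(X,G_2)\hookrightarrow H^3_x(X,M).
$$

It remains to prove that $\iota^*=\pi^*s_\infty^*$ as maps
$$
H^i_{\PP^1_Z}(\PP^1_X,M)\to H^i_{\A^1_Z}(\A^1_X,M),
$$
for $0\leq i\leq2$ and $X$ smooth, affine and connected. There are three cases.

\emph{Case 1: $\codim Z\geq i$.} By \eqref{eq:depth} for $G_2$, the presheaf $Y\mapsto H^i_{Y\times Z}(Y\times X,M)$ embeds in the presheaf $S(Y)=H^i_{Y\times Z}(Y\times X,P_2)$. For $B\subset Y$ closed, $B\times Z$ has codimension at least $i+\codim B$ in $Y\times X$. As $P_2$ is deep, the localization sequence shows that $S$ has the Hartogs property. Lemma \ref{lm:hartogs} concludes.

\emph{Case 2: $Z=X$ and $i\geq1$.} The target is zero because $M$ is acyclic.

\emph{Case 3: $\codim Z=1$ and $i=2$.} Let $D$ be the union of the components of $Z$ of codimension $1$. Both $\A^1_X$ and $\A^1_{X-D}$ are affine, so $H^2_{\A^1_D}(\A^1_X,M)=0$. Hence the target embeds in the corresponding group for the pair $(X-D,Z-D)$, to which Case 1 applies.
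\end{proof}

This proves Theorem \ref{thm:B}, since $\uPi_2=M$. In view of Theorem \ref{thm:CM}, it also shows that the Gabber property does not imply its quasi-affine form.

\end{document}
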